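\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{On $B_h$ sets with a fixed number of elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of integers is a $B_h$ set if its sums of $h$ terms are all different,
apart from the order of the terms. We prove that the shortest $B_h$ set with
$n+2$ elements has length $c_nh^n+O_n(h^{n-1}\log^2h)$ as $h\to\infty$, where
$c_n$ is the least critical determinant in an explicit family of polytopes,
and that $n!\,c_n$ lies between $e^{n-o(n)}$ and $4^n$. We also prove that each
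element of the greedy $B_h$ set is a quasi-polynomial in $h$ for $h$ large.
Finally we prove O'Bryant's conjecture that the fifth positive element of the
greedy set is $\frac13h^4+O(h^3)$. The proofs rest on lattice packings and
coverings, together with Iwaniec's bound in Jacobsthal's problem and a theorem
of Bogart, Goodrick and Woods.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a positive integer. A subset $A$ of an abelian group is called a
$B_h$ set if different multisets of $h$ elements of $A$ always have different
sums. Finite $B_2$ sets of integers are known as Sidon sets or Golomb rulers,
and a basic problem is to decide how short a $B_h$ set of a given cardinality
can be. Cf.\ \cite{OBbib} for a guide to the literature. For $n\geq1$ we set
\begin{align}
N_n(h):=\min\bigl\{N : \{0,1,\ldots,N\}\text{ contains a $B_h$ set with $n+2$
elements}\bigr\}.
\end{align}

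Most work on this function, including the construction of Bose and Chowla
\cite{BC}, concerns $h$ fixed and $n$ large. Here we keep $n$ fixed and let
$h\to\infty$. It is known that $N_n(h)\asymp_n h^n$ in this range (cf., e.g.,
\cite{OBgreedy}). Constructions and numerical bounds are given in
\cite{OBthick}, and the $B_h$ sets of given cardinality and length are counted
in \cite{BCu}. The closest earlier result is the solution by Kova\v{c}evi\'c
and Tan of the corresponding problem for finite groups.

To state it, recall that a lattice $L\subset\R^n$ is \emph{admissible} for a
symmetric convex body $K$ if the interior of $K$ contains no non-zero point of
$L$. The \emph{critical determinant} $\Delta(K)$ is the least determinant of
an admissible lattice. It is positive and it is attained (cf.\ \cite{Ca}). Let
$S_n$ be the convex hull of $0$ and the standard basis vectors of $\R^n$, and
set $D_n=S_n-S_n$.

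\begin{thm}\label{KTTHM}
(Kova\v{c}evi\'c and Tan \cite{KT}). For fixed $n\geq1$, the least order of an
abelian group containing a $B_h$ set with $n+1$ elements is asymptotic to
$\Delta(D_n)h^n$ as $h\to\infty$.
\end{thm}

A $B_h$ set in $\{0,\ldots,N\}$ remains a $B_h$ set modulo $hN+1$, so
Theorem~\ref{KTTHM} gives $\liminf h^{-n}N_n(h)\geq\Delta(D_{n+1})$. It does
not give an asymptotic formula for $N_n(h)$, and to our knowledge the
existence of $\lim h^{-n}N_n(h)$ has not been established for general $n$. The
new feature over $\Z$ is that the relevant convex body depends on where the
elements lie in the interval. Write $\one=(1,\ldots,1)$, and for
$\alpha\in[0,1]^n$ set
\begin{align}
F_\alpha(x):=\tfrac12\bigl(\|x\|_1+|\alpha\cdot x|+|(\one-\alpha)\cdot x|\bigr),
\qquad K_\alpha:=\{x\in\R^n : F_\alpha(x)\leq1\},
\end{align}
and
\begin{align}\label{CNDEF}
c_n:=\min_{\alpha\in[0,1]^n}\Delta(K_\alpha).
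\end{align}
In Section~\ref{ASYMPSEC} we prove the following asymptotic formula.

\begin{thm}\label{MAINTHM}
Let $n\geq1$. Then
\begin{align}\label{MAINRES}
N_n(h)=c_nh^n+O_n\bigl(h^{n-1}\log^2h\bigr)\qquad\text{as }\:h\to\infty.
\end{align}
Furthermore,
\begin{align}\label{MAINRES2}
N_n(h)\geq c_n(h+1)^n\qquad\text{for all }\:h\geq1.
\end{align}
\end{thm}

In particular $c_n=\inf_h(h+1)^{-n}N_n(h)$, so that any single $B_h$ set
yields an upper bound on $c_n$. For \eqref{MAINRES} we need to imitate a given
real lattice by the lattice of linear relations between a set of integers.
Approximations of this kind were used by Schinzel \cite{Sc} for Siegel's lemma
and by Aliev and Gruber \cite{AG} for the Frobenius problem; cf.\ also Schmidt
\cite{WS}. We give a direct construction, which yields the stated error term.

Our next result, proved in Section~\ref{CONSTSEC}, concerns the size of $c_n$.

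\begin{thm}\label{CONSTTHM}
We have $c_1=1$ and $c_2=\frac12$. As $n\to\infty$,
\begin{align}\label{CONSTRES}
e^{\,n-O(n^{3/4})}\leq n!\,c_n\ll\frac{4^n}{n}.
\end{align}
\end{thm}

The usual counting of differences of sums, which corresponds to Minkowski's
convex body theorem, gives only the lower bound $2^{n-o(n)}$ here
(cf.\ \cite{KT}).

\vspace{5pt}

It is natural to compare the shortest $B_h$ sets with the \emph{greedy} one.
Set $\gamma_0(h)=0$, and let $\gamma_{j+1}(h)$ be the least integer
$b>\gamma_j(h)$ such that $\{\gamma_0(h),\ldots,\gamma_j(h),b\}$ is a $B_h$
set. For $h=2$ this is a translate of the Mian--Chowla sequence. By Nathanson
\cite{Na} and Nathanson and O'Bryant \cite{NO},
\begin{align}\label{GAMMA123}
\gamma_1(h)=1,\qquad\gamma_2(h)=h+1,\qquad\gamma_3(h)=h^2+h+1,
\end{align}
and
\begin{align}\label{GAMMA4}
\gamma_4(h)=\begin{cases}
\frac12(h^3+3h^2+3h+1)&(h\text{ odd})\\[2pt]
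\frac12(h^3+2h^2+3h+2)&(h\text{ even}).
\end{cases}
\end{align}
This raises the question whether every $\gamma_j$ has a formula of the same
type (cf.\ \cite{NO}, \cite{OBgreedy}). We say that a function $f(h)$ is
\emph{eventually quasi-polynomial} if there are $q\geq1$ and polynomials
$f_0,\ldots,f_{q-1}$ with rational coefficients such that $f(h)=f_r(h)$ for
all large $h\equiv r\bmod q$. The following is proved in
Section~\ref{GREEDYSEC}.

\begin{thm}\label{GREEDYTHM}
For every $n\geq1$ the function $\gamma_{n+1}(h)$ is eventually
quasi-polynomial. Each of the polynomials involved has degree $n$, and its
leading coefficient $g$ satisfies
\begin{align}\label{GREEDYRES}
c_n\leq g\leq\frac{1+\log n}{n!}\binom{2n}n.
\end{align}
\end{thm}

O'Bryant \cite{OBgreedy} bounded $h^{-n}\gamma_{n+1}(h)$ asymptotically from
below by $1/n!$, and from above by a constant which decays geometrically in
$n$. For large $n$, Theorems~\ref{CONSTTHM} and~\ref{GREEDYTHM} improve both
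bounds, and show that the true decay is factorial.

For the first element not covered by \eqref{GAMMA123} and \eqref{GAMMA4},
O'Bryant proved
$\frac18h^4+\frac12h^3\leq\gamma_5(h)\leq0.467214\,h^4+O(h^3)$, and he
conjectured that the correct constant is $\frac13$. We confirm this in
Section~\ref{COVSEC}.

\begin{thm}\label{FIFTHTHM}
We have $\gamma_5(h)=\frac13h^4+O(h^3)$ as $h\to\infty$.
\end{thm}

The proof reduces the problem to a lattice covering of $\R^3$, much as Kannan
\cite{Ka} expressed the Frobenius number as a covering radius.

\begin{remark}
The definition \eqref{CNDEF} is a finite-dimensional minimization, but we have
not solved it for any $n\geq3$. We also do not know whether
$h^{-n}\gamma_{n+1}(h)$ converges when $n\geq5$. Theorem~\ref{GREEDYTHM} shows
that it has finitely many limit points, all of them rational.
\end{remark}

\section{The length of the shortest $B_h$ set as $h\to\infty}\label{ASYMPSEC}

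This section contains the proof of Theorem~\ref{MAINTHM}.

\subsection{Preliminaries}

For $\alpha,\beta\in[0,1]^n$ and $x\in\R^n$ the triangle inequality gives
\begin{align}\label{FBOUNDS}
\tfrac12\|x\|_1\leq F_\alpha(x)\leq\|x\|_1,\qquad
|F_\alpha(x)-F_\beta(x)|\leq\|\alpha-\beta\|_\infty\|x\|_1.
\end{align}
Hence $K_\alpha\subset(1+2\|\alpha-\beta\|_\infty)K_\beta$. It follows that
$\Delta(K_\alpha)$ is continuous in $\alpha$, so the minimum in \eqref{CNDEF}
exists and is positive.

Given an integer $N\geq1$ and $a\in\Z^n$, we set
\begin{align}
L_{a,N}:=\{x\in\Z^n : a\cdot x\equiv0\bmod N\}.
\end{align}
This lattice has determinant $N/\gcd(a_1,\ldots,a_n,N)$.

\begin{lem}\label{RELLEM}
Let $a\in\Z^n\cap[0,N]^n$ and $\alpha=a/N$. Then $F_\alpha$ takes integer
values on $L_{a,N}$. The numbers $0,a_1,\ldots,a_n,N$ are distinct and form a
$B_h$ set if and only if $F_\alpha(x)>h$ for all non-zero $x\in L_{a,N}$.
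\end{lem}

\begin{proof}
Set $a_0=0$ and $a_{n+1}=N$. Call $(x_0,\ldots,x_{n+1})\in\Z^{n+2}$ a
\emph{relation} if $\sum x_j=\sum a_jx_j=0$. With $x=(x_1,\ldots,x_n)$, these
equations say that
\begin{align*}
x_{n+1}=-\alpha\cdot x,\qquad x_0=-(\one-\alpha)\cdot x.
\end{align*}
Thus the relations correspond bijectively to the points $x\in L_{a,N}$, and
$F_\alpha(x)=\frac12\sum_{j=0}^{n+1}|x_j|$ is the sum of the positive entries
of the relation. This is an integer.

If two different multisets of $h$ indices give the same sum of $a_j$'s, then
the difference of their multiplicity vectors is a non-zero relation with
$F_\alpha(x)\leq h$. Conversely, the positive and negative parts of such a
relation give two such multisets, after $h-F_\alpha(x)$ copies of the index
$0$ are added to each. The absence of such a pair of multisets means exactly
that the $a_j$ are distinct and form a $B_h$ set.
\end{proof}

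\subsection{Bound from below}

A shortest $B_h$ set with $n+2$ elements can be written as
$\{0,a_1,\ldots,a_n,N\}$, where $N=N_n(h)$ and $0<a_j<N$. By
Lemma~\ref{RELLEM} the lattice $(h+1)^{-1}L_{a,N}$ is admissible for
$K_{a/N}$. Hence
\begin{align*}
N\geq\det L_{a,N}\geq(h+1)^n\Delta(K_{a/N})\geq c_n(h+1)^n,
\end{align*}
which is \eqref{MAINRES2}.

\subsection{Integer matrices with coprime minors}

We use the following consequence of Iwaniec's theorem \cite{Iw}: there is an
absolute constant $C$ such that, for each integer $D\neq0$, every interval of
length $C\log^2(2|D|)$ contains an integer coprime to $D$.

\begin{lem}\label{PRIMLEM}
Let $B$ be a real $n\times n$ matrix whose leading principal minors are all
non-zero. If $t$ is sufficiently large in terms of $B$, then for every column
vector $w\in\R^n$ there is an integer $n\times(n+1)$ matrix $(M\,|\,y)$ such
that, entrywise,
\begin{align*}
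M=tB+O_B(\log^2t),\qquad y=w+O_B(\log^2t),
\end{align*}
and such that the $n\times n$ minors of $(M\,|\,y)$ have greatest common
divisor one.
\end{lem}

\begin{proof}
First round all entries of $(tB\,|\,w)$ to integers. For $j=1,\ldots,n$ in
turn, we will change the entry in position $(j,j+1)$ by $O_B(\log^2t)$, so
that the upper left $j\times(j+1)$ block has rank $j$ modulo every prime.
Later steps do not affect this block, and the case $j=n$ gives the lemma.

At step $j$, let $D$ be the determinant of the upper left $j\times j$ block.
This block differs from the corresponding block of $tB$ by $O_B(\log^2t)$, so
$0<|D|\ll_Bt^j$ for $t$ large. A prime which does not divide $D$ imposes no
condition. Let $p$ be a prime dividing $D$. The first $j-1$ rows of the
$j\times j$ block are linearly independent modulo $p$, by the previous step.
Hence its last row is, modulo $p$, a unique linear combination of them. The
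$j\times(j+1)$ block fails to have rank $j$ modulo $p$ precisely when the
entry in position $(j,j+1)$ is congruent to the same combination of the
entries above it. This excludes one residue class modulo $p$.

By the Chinese remainder theorem there is thus an integer $r$ such that the
entry $u$ in position $(j,j+1)$ is acceptable whenever $\gcd(u-r,D)=1$. By
Iwaniec's bound we can reach such a value by a change of size $O_B(\log^2t)$.
\end{proof}

\subsection{The main construction}

Fix $\alpha\in[0,1]^n$ with $\Delta(K_\alpha)=c_n$. Let $B$ be a matrix whose
rows form a basis of a lattice of determinant $c_n$ which is admissible for
$K_\alpha$. After permuting the rows we may assume that all leading principal
minors of $B$ are non-zero. We make these choices once for each $n$, so the
constants below depend only on $n$.

Let $t$ be large and set $\delta=t^{-1}\log^2t$. In this subsection we treat
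$\alpha$, $\alpha'$, $\beta$ and $a$ as column vectors. Given any
$\alpha'\in[0,1]^n$, apply Lemma~\ref{PRIMLEM} with $w=tB\alpha'$, and set
\begin{align*}
N=|\det M|,\qquad\beta=M^{-1}y,\qquad a=N\beta.
\end{align*}
We have $M=tB(I+E)$ with $E=O(\delta)$. Therefore
\begin{align}\label{NSIZE}
N=c_nt^n(1+O(\delta))\qquad\text{and}\qquad
\|\beta-\alpha'\|_\infty\leq C_1\delta,
\end{align}
where $C_1$ is independent of $\alpha'$. We now take $\alpha'$ to be the point
of $[C_1\delta,1-C_1\delta]^n$ nearest to $\alpha$. Then $\beta\in[0,1]^n$ and
$\|\beta-\alpha\|_\infty\leq2C_1\delta$.

By Cramer's rule, $a_1,\ldots,a_n,N$ are up to sign the $n\times n$ minors of
$(M\,|\,y)$. So they are integers with greatest common divisor one, and
$\det L_{a,N}=N$. The rows of $M$ belong to $L_{a,N}$, since $Ma=Ny$, and they
generate a lattice of determinant $N$. Hence $L_{a,N}=\Z^nM$.

Let $x=mM$ with $m\in\Z^n\setminus\{0\}$. Then $x=t\,mB(I+E)$ and
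$F_\alpha(mB)\geq1$. Using \eqref{FBOUNDS} we obtain
\begin{align*}
F_\beta(x)\geq t\,(1-O(\delta))\,F_\alpha(mB)\geq t-C_2\log^2t
\end{align*}
for some constant $C_2>0$. Choose $t=h+2C_2\log^2h$. For $h$ large the right
hand side exceeds $h$, so by Lemma~\ref{RELLEM} the set
$\{0,a_1,\ldots,a_n,N\}$ is a $B_h$ set with $n+2$ elements. By \eqref{NSIZE},
\begin{align*}
N_n(h)\leq N=c_nh^n+O_n(h^{n-1}\log^2h).
\end{align*}
Together with \eqref{MAINRES2} this proves Theorem~\ref{MAINTHM}.
\hfill$\square$

\section{Bounds on the constant $c_n$}\label{CONSTSEC}

We now prove Theorem~\ref{CONSTTHM}. For a real vector $x$ in any dimension
we write
\begin{align}
P(x):=\sum_j\max(x_j,0),\qquad Q(x):=P(-x).
\end{align}
Then $F_0=\max(P,Q)$ and $K_0=D_n$. The part of $D_n$ in an orthant with $j$
positive coordinates has volume $(j!(n-j)!)^{-1}$. Summing over the orthants
gives the well-known formula
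\begin{align}\label{VNDEF}
V_n:=\vol(D_n)=\frac1{n!}\binom{2n}n.
\end{align}

\subsection{Small dimensions and the bound from above}

For $n=1$ we have $F_\alpha(x)=|x|$, and so $c_1=1$. For $n=2$,
\eqref{FBOUNDS} shows that each $K_\alpha$ contains the square
$K_{(1,0)}=\{|x_1|+|x_2|\leq1\}$, which has area $2$. Minkowski's theorem
gives $c_2\geq\frac12$. Equality holds since the lattice generated by
$(\frac12,\pm\frac12)$ is admissible for this square.

For general $n\geq2$, let $i=\lfloor n/2\rfloor$ and $j=n-i$, and let $\alpha$
consist of $i$ ones followed by $j$ zeros. Then
$F_\alpha(x',x'')=F_0(x')+F_0(x'')$ for $x'\in\R^i$ and $x''\in\R^j$. Hence
\begin{align*}
n!\vol(K_\alpha)=\int_{\R^n}e^{-F_\alpha(x)}\,dx=i!\,V_i\cdot j!\,V_j
=\binom{2i}i\binom{2j}j\ll\frac{4^n}n.
\end{align*}
The Minkowski--Hlawka theorem (cf.\ \cite{Ca}) gives
$\Delta(K_\alpha)\leq\vol(K_\alpha)$, and the upper bound in \eqref{CONSTRES}
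follows.

\subsection{Bound from below}

The argument is a probabilistic form of the method of Blichfeldt \cite{Bl} and
of the Elias bound in coding theory (cf.\ \cite[Ch.~13]{Be}). Blichfeldt's
method was applied to the cross-polytope in \cite{FFV}.

Let $\Psi(u)=(1+e^{-u})^{-1}$ be the logistic distribution function, with
density $\psi=\Psi(1-\Psi)$. A random variable $U$ with this law has mean zero
and variance $\pi^2/3<4$. Since $\Psi(U)$ is uniform in $[0,1]$, the variable
$\log\psi(U)$ has finite variance and mean $\int_0^1\log(v(1-v))\,dv=-2$. Let
$n$ be large and set
\begin{align*}
s=\frac{1-n^{-1/4}}n,\qquad\varphi(x)=\prod_{j=1}^ns^{-1}\psi(x_j/s).
\end{align*}

Let $\alpha\in[0,1]^n$, let $L$ be admissible for $K_\alpha$, and put
$\Phi(x)=\sum_{v\in L}\varphi(x+v)$. Let $X$ be a random vector with density
$\varphi$. Given $X$, let $X'$ equal $X+v$ with probability
$\varphi(X+v)/\Phi(X)$, for each $v\in L$. Conditionally on the coset $X+L$,
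the vectors $X$ and $X'$ are independent and identically distributed. We will
estimate $\PP(X=X')$ in two ways.

Fix $j$, and let $q_u=\PP(X_j\leq u\mid X+L)$, so that $\EE q_u=\Psi(u/s)$.
Since $q(1-q)$ is a concave function of $q$,
\begin{align*}
\EE|X_j-X_j'|=2\int_\R\EE\bigl(q_u(1-q_u)\bigr)\,du
\leq2\int_\R\psi(u/s)\,du=2s.
\end{align*}
Also, for any $\beta\in[0,1]^n$ we have
$\EE|\beta\cdot(X-X')|\leq2\EE|\beta\cdot X|\leq4s\sqrt n$. Now $X-X'\in L$,
and so $F_\alpha(X-X')\geq1$ unless $X=X'$. It follows that
\begin{align}\label{COLL1}
\PP(X=X')\geq1-\EE F_\alpha(X-X')\geq1-ns-4s\sqrt n\geq n^{-1/4}-4n^{-1/2}.
\end{align}

Next define $T$ by $\log T=-n(2+\log s)+n^{3/4}$. The variable
$\log\varphi(X)$ has mean $-n(2+\log s)$ and variance $O(n)$, so
$\PP(\varphi(X)>T)\ll n^{-1/2}$ by Chebyshev's inequality. Since
$\int_{\R^n}\varphi/\Phi=\det L$, we get
\begin{align}\label{COLL2}
\PP(X=X')=\int_{\R^n}\frac{\varphi(x)^2}{\Phi(x)}\,dx
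\leq T\det L+O(n^{-1/2}).
\end{align}
By \eqref{COLL1} and \eqref{COLL2}, for $n$ large,
\begin{align*}
\det L\geq\tfrac12n^{-1/4}T^{-1}\geq(e^2/n)^ne^{-O(n^{3/4})}.
\end{align*}
This is uniform in $\alpha$ and $L$. Since $n!\geq(n/e)^n$, the proof of
Theorem~\ref{CONSTTHM} is complete.
\hfill$\square$

\section{The greedy $B_h$ set}\label{GREEDYSEC}

Here we prove Theorem~\ref{GREEDYTHM}. We write $\gamma_j$ for $\gamma_j(h)$.

\subsection{Preliminaries}

Call a positive integer $b$ \emph{$n$-blocked} if there are an integer
$r\geq1$ and a vector $x\in\Z^n$ such that
\begin{align}\label{BLOCKED}
rb=x_1\gamma_1+\ldots+x_n\gamma_n,\qquad P(x)\leq h,\qquad Q(x)\leq h-r.
\end{align}
Note that \eqref{BLOCKED} implies
\begin{align}\label{RBOUND}
rb\leq h\gamma_n.
\end{align}

\begin{lem}\label{BLOCKLEM}
For $n\geq1$, $\gamma_{n+1}$ is the least positive integer which is not
$n$-blocked.
\end{lem}

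\begin{proof}
Let $j\geq1$ and $b>\gamma_j$. Suppose that two different multisets of $h$
elements of $\{\gamma_0,\ldots,\gamma_j,b\}$ have the same sum. They contain
$b$ with different multiplicities, since otherwise we could replace $b$ by
$\gamma_0=0$ in both and contradict the fact that
$\{\gamma_0,\ldots,\gamma_j\}$ is a $B_h$ set. Cancelling common terms and
deleting zeros, we see that $b$ is $j$-blocked. Conversely, if $b$ is
$j$-blocked, then we obtain two such multisets by moving the negative terms in
\eqref{BLOCKED} to the left and padding both sides with zeros.

Thus $\gamma_{n+1}$ is not $n$-blocked. Every $b$ with
$\gamma_j<b<\gamma_{j+1}$ for some $1\leq j\leq n$ is $j$-blocked, and hence
$n$-blocked. Finally $\gamma_1,\ldots,\gamma_n$ are $n$-blocked, with $r=1$
and $x$ a standard basis vector.
\end{proof}

\subsection{The order of magnitude}

By \eqref{MAINRES2} we have
\begin{align}\label{GLOWER}
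\gamma_{n+1}\geq N_n(h)\geq c_nh^n.
\end{align}

\begin{lem}\label{GUPPERLEM}
For every $n\geq1$,
$\;\limsup_{h\to\infty}h^{-n}\gamma_{n+1}\leq(1+\log n)V_n$.
\end{lem}

\begin{proof}
For $n=1$ this holds since $\gamma_2=h+1$ and $V_1=2$. Let $n\geq2$ and assume
the claim for $n-1$. Suppose that $\gamma_{n+1}\geq\lambda V_nh^n$ for some
fixed $\lambda>1+\log n$ and infinitely many $h$, and let $h\to\infty$ through
these values. We have $\gamma_n\leq\lambda V_{n-1}h^{n-1}$ for $h$ large, and
$V_{n-1}/V_n=n^2/(4n-2)\leq n/2$ by \eqref{VNDEF}.

Every integer $b$ with $\frac12\gamma_{n+1}\leq b<\gamma_{n+1}$ satisfies
\eqref{BLOCKED} for some pair $(r,x)$, and this pair determines $b$. By
\eqref{RBOUND} we have $r\leq2h\gamma_n/\gamma_{n+1}\leq n$. For given $r$,
the vector $x$ lies in $hD_n$ and in the sublattice of $\Z^n$ defined by
$\sum x_j\gamma_j\equiv0\bmod r$. This sublattice has index $r$, since
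$\gamma_1=1$. As $\Z^n$ has only finitely many sublattices of index $r$, the
number of its points in $hD_n$ is $(r^{-1}+o(1))V_nh^n$. By symmetry, at most
half of them satisfy $\sum x_j\gamma_j>0$. Hence
\begin{align*}
\tfrac12\gamma_{n+1}-1\leq\tfrac12\Bigl(\sum_{r=1}^n\frac1r+o(1)\Bigr)V_nh^n.
\end{align*}
This gives $\lambda\leq1+\log n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{GREEDYTHM}}

By a \emph{parametric Presburger formula} we mean a formula built from
finitely many inequalities
\begin{align*}
p_1(t)y_1+\ldots+p_k(t)y_k\leq p_0(t)\qquad(p_0,\ldots,p_k\in\Z[t])
\end{align*}
by Boolean operations and by quantifiers over the integer variables $y_i$. The
parameter $t$ is never quantified. We need the following special case of the
main theorem of \cite{BGW}.

\begin{thm}\label{BGWTHM}
(Bogart, Goodrick and Woods \cite{BGW}). Let the sets $Y_t\subset\Z$, for
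$t=0,1,2,\ldots$, be defined by a parametric Presburger formula with one free
variable. If $Y_t$ is finite for all large $t$, then $\#Y_t$ is eventually
quasi-polynomial in $t$.
\end{thm}

Condition \eqref{BLOCKED} is not of this type, since it contains the product
$rb$ of two variables. We get around this by using \eqref{GLOWER} and
Lemma~\ref{GUPPERLEM} to bound $r$ independently of $h$.

We argue by induction, starting from $\gamma_1=1$ and $\gamma_2=h+1$. Let
$n\geq2$, and assume that $\gamma_1,\ldots,\gamma_n$ are eventually
quasi-polynomial. Let $q$ be a common multiple of their periods and of the
denominators of all their coefficients. Fix $h_0\in\{1,\ldots,q\}$ and put
$h=h_0+qt$. For large $t$, each of $\gamma_1,\ldots,\gamma_n$ is then given by
a polynomial in $t$. Its non-constant coefficients are integers by the choice
of $q$, and so is its constant term, since its values are integers.

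By \eqref{GLOWER} and Lemma~\ref{GUPPERLEM} there are positive integers $C$
and $R$ such that, for all large $h$,
\begin{align*}
C\gamma_{n+1}\geq h^n\qquad\text{and}\qquad C\gamma_n\leq Rh^{n-1}.
\end{align*}
If $Cb\geq h^n$, then \eqref{RBOUND} shows that every solution of
\eqref{BLOCKED} has $r\leq R$. Let $\Theta_t(b)$ be the statement
\begin{align*}
Cb\geq h^n,\text{ and for each of $r=1,\ldots,R$ there is no $x\in\Z^n$
satisfying \eqref{BLOCKED}},
\end{align*}
with $h,\gamma_1,\ldots,\gamma_n$ replaced by the above polynomials in $t$.
This is a parametric Presburger formula. Indeed, $r$ now runs through a fixed
finite list, and $P(x)\leq h$ is the conjunction of the inequalities
$\sum_{j\in J}x_j\leq h$ over all $J\subset\{1,\ldots,n\}$. The condition on
$Q(x)$ is expressed in the same way.

By Lemma~\ref{BLOCKLEM}, for large $t$ the least $b$ satisfying $\Theta_t(b)$
is $\gamma_{n+1}$. Hence the set
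\begin{align*}
Y_t=\bigl\{y\geq1 : y\leq b\text{ for every $b$ satisfying }\Theta_t(b)\bigr\}
\end{align*}
has exactly $\gamma_{n+1}$ elements. By Theorem~\ref{BGWTHM},
$\gamma_{n+1}(h_0+qt)$ is eventually quasi-polynomial in $t$. This holds for
each $h_0$, so $\gamma_{n+1}(h)$ is eventually quasi-polynomial in $h$. The
statement about the degree and the bounds \eqref{GREEDYRES} follow from
\eqref{GLOWER} and Lemma~\ref{GUPPERLEM}.
\hfill$\square$

\section{A lattice covering and the fifth greedy element}\label{COVSEC}

In this final section we prove Theorem~\ref{FIFTHTHM}. Let
\begin{align}
L:=\Z^3\cup(\Z^3+\tfrac12\one)
\end{align}
be the body-centered cubic lattice. The constant in the theorem comes from the
next lemma, which shows that $s=\frac13$ is the least number for which the
translates of $S_3-sS_3$ by $L$ cover $\R^3$.

\begin{lem}\label{BCCLEM}
(i) Every coset of $L$ in $\R^3$ contains a point $z$ with $P(z)\leq1$ and
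$Q(z)\leq\frac13$.

(ii) If $0\leq\ve\leq\frac1{10}$, then every $z\in(\frac13+\ve)\one+L$
satisfies $P(z)\geq1+3\ve$ or $Q(z)\geq\frac13-2\ve$.
\end{lem}

\begin{proof}
(i) Each coset contains a point $u+\frac12\eta$ with $u\in[0,\frac12)^3$ and
$\eta\in\{0,1\}^3$, and we may replace $\eta$ by $\one-\eta$. Up to a
permutation of the coordinates, we may thus assume that $\eta=(0,0,0)$ or
$\eta=(0,0,1)$.

Let $\eta=(0,0,0)$, and assume $u_1\leq u_2\leq u_3$. If $u_1+u_2+u_3\leq1$,
take $z=u$. Otherwise $u_2+u_3>\frac23$, and we take
$z=(u_1+\frac12,u_2-\frac12,u_3-\frac12)$.

Let $\eta=(0,0,1)$, and assume $u_1\leq u_2$. If $u_1+u_2+u_3\leq\frac12$,
take $z=(u_1,u_2,u_3+\frac12)$. If $u_3\geq\frac16$, take
$z=(u_1,u_2,u_3-\frac12)$. In the remaining case $u_3<\frac16$ and
$u_1+u_2>\frac13$, so that $u_2>\frac16$. We then take
\begin{align*}
z=\begin{cases}
(u_1+\frac12,\,u_2-\frac12,\,u_3)&\text{if }u_1\leq\frac13\\[2pt]
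(u_1-\frac12,\,u_2-\frac12,\,u_3)&\text{if }u_1>\frac13.
\end{cases}
\end{align*}
In every case $z$ lies in the given coset, $P(z)\leq1$ and $Q(z)\leq\frac13$.

(ii) Suppose first that all coordinates of $z$ lie in $\frac13+\ve+\Z$. If
they are all positive then $P(z)\geq1+3\ve$, and otherwise
$Q(z)\geq\frac23-\ve$. The other possibility is that all coordinates lie in
$\frac56+\ve+\Z$. If at least two are positive then $P(z)\geq\frac53$, and
otherwise $Q(z)\geq2(\frac16-\ve)$.
\end{proof}

\subsection{The lattice of relations modulo $\gamma_4$}

For $y\in\R^3$ set $\ell(y)=y_1\gamma_1+y_2\gamma_2+y_3\gamma_3$, and let
\begin{align*}
\Lambda=\{y\in\Z^3 : \ell(y)\equiv0\bmod\gamma_4\}.
\end{align*}
By \eqref{GAMMA123}, $\ell$ vanishes at $v_1=(h+1,-1,0)$ and $v_2=(1,h,-1)$.
Modulo $\Z v_1+\Z v_2$, every $y\in\Z^3$ is congruent to $(\ell(y),0,0)$, so
$v_1$ and $v_2$ generate the kernel of $\ell$ in $\Z^3$. By \eqref{GAMMA4} we
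have $\ell(v_3)=\gamma_4$, where
\begin{align*}
v_3=\begin{cases}
\frac12(h+1,\,h-1,\,h+1)&(h\text{ odd})\\[2pt]
\frac12(h+2,\,h,\,h)&(h\text{ even}).
\end{cases}
\end{align*}
Hence $v_1,v_2,v_3$ is a basis of $\Lambda$. Up to bounded errors these
vectors are $h$ times $(1,0,0)$, $(0,1,0)$ and $\frac12\one$, which form a
basis of $L$. Thus there is a matrix $M$ such that
\begin{align}\label{LAMBDA}
\Lambda=LM,\qquad M=hI+O(1).
\end{align}
From now on $h$ is large. We note that $\gamma_4=\frac12h^3+O(h^2)$, and that
$\ell(y)/\gamma_4=O(1)$ whenever $y=O(h)$. We will write the vector $x\in\Z^4$
in \eqref{BLOCKED} as $x=(-y,k)$, with $y\in\Z^3$ and $k\in\Z$.

\subsection{Bound from below}

By \eqref{LAMBDA} there is a constant $\kappa$ such that
$\|zM-hz\|_\infty\leq\kappa$ whenever $\|z\|_\infty\leq1$. Set
$y^*=(-\gamma_5,0,0)$. Let $z$ be the point given by Lemma~\ref{BCCLEM}(i) in
the coset $(y^*+(\kappa+1)\one)M^{-1}+L$, and put $y=zM-(\kappa+1)\one$. Then
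$y\in y^*+\Lambda$, and
\begin{align*}
hz_j-2\kappa-1\leq y_j\leq hz_j-1\qquad(j=1,2,3).
\end{align*}
Hence $P(y)\leq h-1$ and $Q(y)\leq\frac13h+O(1)$.

The number $k=(\gamma_5+\ell(y))/\gamma_4$ is an integer. We have
$k=\gamma_5/\gamma_4+O(1)$, which is positive by \eqref{GLOWER}. Thus
$x=(-y,k)$ satisfies $\sum x_j\gamma_j=\gamma_5$ and $Q(x)=P(y)\leq h-1$.
Since $\gamma_5$ is not $4$-blocked, we must have $P(x)=Q(y)+k>h$. Therefore
$\gamma_5/\gamma_4\geq\frac23h-O(1)$, that is,
\begin{align}\label{FIFTHLOWER}
\gamma_5\geq\tfrac13h^4-O(h^3).
\end{align}

\subsection{Bound from above}

Let $A$ and $A'$ be positive integers, to be fixed below, and set
\begin{align*}
m=\lceil\tfrac13h\rceil+A,\qquad k_0=\lceil\tfrac23h\rceil+A',\qquad
b=k_0\gamma_4-\ell(m\one).
\end{align*}
Then $b=\frac13h^4+O_{A,A'}(h^3)$. In the next two paragraphs $h$ is large in
terms of $A$ and $A'$, and all implied constants are absolute.

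Suppose that $b$ is $4$-blocked. Since $h\gamma_4=\frac12h^4+O(h^3)$,
\eqref{RBOUND} forces $r=1$. Hence there are $y\in\Z^3$ and $k\in\Z$ with
\begin{align}\label{ASSUME}
b=k\gamma_4-\ell(y),\qquad\|y\|_\infty\leq h,\qquad P(y)\leq h,\qquad
Q(y)+k\leq h.
\end{align}
Comparing the two expressions for $b$, we get $\ell(y-m\one)=(k-k_0)\gamma_4$.
Since $\|y-m\one\|_\infty\leq2h$, this gives $k=k_0+O(1)$. It also shows that
$y-m\one\in\Lambda$, so by \eqref{LAMBDA} we have $y-m\one=wM$ with $w\in L$
and $w=O(1)$. Thus $y=hz+O(1)$, where
\begin{align*}
z=\frac mh\one+w\in(\tfrac13+\ve)\one+L,\qquad A\leq\ve h<A+1.
\end{align*}

By Lemma~\ref{BCCLEM}(ii) there is now an absolute constant $C$ such that
\begin{align*}
P(y)\geq h+3A-C\qquad\text{or}\qquad Q(y)+k\geq h+A'-2A-C.
\end{align*}
Fix $A$ with $3A>C$, and then $A'>2A+C$. Both alternatives contradict
\eqref{ASSUME}, so $b$ is not $4$-blocked.

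By Lemma~\ref{BLOCKLEM} we conclude that $\gamma_5\leq b=\frac13h^4+O(h^3)$.
Together with \eqref{FIFTHLOWER} this proves Theorem~\ref{FIFTHTHM}.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AG} I. Aliev and P. M. Gruber, An optimal lower bound for the
Frobenius problem, \emph{J. Number Theory} \textbf{123} (2007), 71--79.

\bibitem{Be} E. R. Berlekamp, \emph{Algebraic Coding Theory}, McGraw-Hill,
1968.

\bibitem{Bl} H. F. Blichfeldt, The minimum value of quadratic forms, and the
closest packing of spheres, \emph{Math. Ann.} \textbf{101} (1929), 605--608.

\bibitem{BCu} T. Bogart and D. F. Cu\'ellar, An Ehrhart theoretic approach to
generalized Golomb rulers, arXiv:2308.11118.

\bibitem{BGW} T. Bogart, J. Goodrick and K. Woods, Parametric Presburger
arithmetic: logic, combinatorics, and quasi-polynomial behavior,
\emph{Discrete Analysis} 2017, Paper No.~4.

\bibitem{BC} R. C. Bose and S. Chowla, Theorems in the additive theory of
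numbers, \emph{Comment. Math. Helv.} \textbf{37} (1962/63), 141--147.

\bibitem{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of
Numbers}, Springer, 1959.

\bibitem{FFV} G. Fejes T\'oth, F. Fodor and V. V\'igh, The packing density of
the $n$-dimensional cross-polytope, \emph{Discrete Comput. Geom.} \textbf{54}
(2015), 182--194.

\bibitem{Iw} H. Iwaniec, On the problem of Jacobsthal, \emph{Demonstratio
Math.} \textbf{11} (1978), 225--231.

\bibitem{Ka} R. Kannan, Lattice translates of a polytope and the Frobenius
problem, \emph{Combinatorica} \textbf{12} (1992), 161--177.

\bibitem{KT} M. Kova\v{c}evi\'c and V. Y. F. Tan, Improved bounds on Sidon
sets via lattice packings of simplices, \emph{SIAM J. Discrete Math.}
\textbf{31} (2017), 2269--2278.

\bibitem{Na} M. B. Nathanson, The third positive element in the greedy
$B_h$-set, arXiv preprint, 2023.

\bibitem{NO} M. B. Nathanson and K. O'Bryant, The fourth positive element in
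the greedy $B_h$-set, \emph{J. Integer Seq.} \textbf{27} (2024).

\bibitem{OBbib} K. O'Bryant, A complete annotated bibliography of work related
to Sidon sequences, \emph{Electron. J. Combin.}, Dynamic Survey DS11 (2004).

\bibitem{OBthick} K. O'Bryant, Constructing thick $B_h$-sets,
arXiv:2308.12406.

\bibitem{OBgreedy} K. O'Bryant, Bounds for greedy $B_h$-sets, arXiv preprint,
2023.

\bibitem{Sc} A. Schinzel, A property of polynomials with an application to
Siegel's lemma, \emph{Monatsh. Math.} \textbf{137} (2002), 239--251.

\bibitem{WS} W. M. Schmidt, The distribution of sublattices of $\Z^m$,
\emph{Monatsh. Math.} \textbf{125} (1998), 37--81.

\end{thebibliography}

\end{document}
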